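\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\sspan}{span}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\last}{last}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dt}{\,\mathrm{d}t}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Busy-Time Scheduling on Heterogeneous Machines\\ with Multiple Resources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study busy-time scheduling of interval jobs that demand several resources, such as CPU and memory. Each of $m$ machine types has a capacity vector and a cost rate, so different types need not be comparable. A machine is paid for while it runs at least one job, and the total payment is to be minimized. For one resource, Liu and Tang gave an $O(1)$-approximation algorithm and an $O(\mu)$-competitive algorithm, where $\mu$ is the ratio of the longest to the shortest job length. We determine the asymptotically optimal ratios for two resources and arbitrary machine types. Offline, we give a deterministic $O(1)$-approximation algorithm. Online, the optimal randomized competitive ratio is $\Theta(\mu\log m)$ if job lengths are unknown, and $\Theta(\sqrt{\log\mu}+\log m)$ if they are revealed on release. We also prove that the configuration linear program has a bounded integrality gap if and only if there are at most two resources. For three resources we obtain an $O(\log\log\mu)$-approximation.
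\end{abstract}

\section{Introduction}

In busy-time scheduling, jobs with fixed execution intervals are assigned to machines of limited capacity, and a machine incurs cost whenever it runs a job. This paper treats the version with several machine types and several resources. A job has a demand for each of $d$ resources. A machine type has a capacity for each resource and a cost per unit time. We look for a cheapest assignment without preemption or migration, both offline and online.

The model describes the choice that a cloud customer faces. Providers offer compute-optimized, memory-optimized and general-purpose servers, and none of these families dominates the others. Data centers are equally varied. The Azure trace examined by Lee and Tang \cite{leetang} has 35 machine types and five resources, and their evaluation takes the types one at a time.

Earlier analyses of busy time assume either one machine type or one resource. With one of each, the offline problem is NP-hard \cite{winkler} and has constant-factor approximations \cite{flammini,khandekar,dualcoloring}. The deterministic competitive ratio is $\Theta(\mu)$ if job lengths are unknown \cite{litangcai}, and Azar and Vainstein \cite{azar} showed that it is $\Theta(\sqrt{\log\mu})$ if they are known. Several resources on one machine type were studied in \cite{murhekar,renting}. Several types with one resource were introduced by Ren and Tang \cite{rentang}. Liu and Tang \cite{liutang} then obtained an $O(1)$-approximation and an $O(\mu)$-competitive algorithm for every set of types. Calinescu {\em et al.} \cite{calinescu} considered flexible jobs of equal length on such machines.

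For several types and several resources, we know of constant approximation ratios only in special cases. If all jobs have the same interval, the algorithm of Patt-Shamir and Rawitz \cite{pattshamir} applies, and it is polynomial when $d$ is fixed and the number of types is logarithmic. If $d=2$, all rates are equal and capacities only decide eligibility, the problem is that of stabbing rectangles by segments. Chan {\em et al.} \cite{stabbing} gave an $O(1)$-approximation for it.

The method of \cite{liutang} orders the types by capacity and compares a schedule with the best choice of machines at each time instant. With two resources there is no such order, and this benchmark can be smaller than the optimum by a factor $\Omega(\log m)$ (Proposition \ref{pro:oneshot}). In this paper, we settle the case of two resources up to constant factors in all three settings. Table \ref{tab} lists the results. We also show that the configuration linear program, against which our offline guarantee holds, has an unbounded gap from three resources on. This last result is not a hardness theorem, and it remains open whether three resources admit a constant approximation by other means. We do not optimize constants, and the one in our rounding theorem is large.

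\begin{table}[h]
\centering
\caption{Results for arbitrary machine types. The online ratios are for randomized algorithms.}
\label{tab}
\begin{tabular}{lcccc}
\toprule
resources & offline & configuration gap & lengths unknown & lengths known\\
\midrule
$d=2$ & $O(1)$ & bounded & $\Theta(\mu\log m)$ & $\Theta(\sqrt{\log\mu}+\log m)$\\
$d=3$ & $O(\log\log\mu)$ & unbounded & $O(\mu\log^2 m)$ & $O((\sqrt{\log\mu}+\log m)\log m)$\\
fixed $d\ge4$ & $O(\log m)$ & unbounded & $O(\mu\log^2 m)$ & $O((\sqrt{\log\mu}+\log m)\log m)$\\
\bottomrule
\end{tabular}
\end{table}

All our upper bounds come from one online rounding theorem. It uses repeated random halving, as in the quasi-uniform sampling of Varadarajan \cite{varadarajan} and Chan {\em et al.} \cite{cgks}. Online versions of that technique lose a $\log\log$ factor \cite{bhore,hathcock}. Our set system has four coordinates, namely two resources, cost rate and time, and covering with four coordinates can have a logarithmic gap \cite{pach}. We lose only a constant because we bound the total {\em price} of the sets that need repair. Their number may be too large, but the rate coordinate contributes only a geometric series to their price.

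\section{Problem Definition}

The input to Busy-time Scheduling on Heterogeneous Machines with $d$ resources ($d$-BSHM) consists of machine types $\mathcal M=\{1,\dots,m\}$ and a finite set $\mathcal J$ of jobs. Type $z$ has a capacity $g_z\in\mathbb R_{>0}^d$ and a rate $r_z>0$, and any number of its machines may be used. Job $J$ has a nonzero size $s(J)\in\mathbb R_{\ge0}^d$ and an active interval $I(J)=[I(J)^-,I(J)^+)$ of length $\len(J)$. Vectors are compared coordinatewise. We say that $J$ {\em fits} $z$ if $s(J)\le g_z$, and we assume that every job fits some type. Let $\mu$ be the ratio of the largest to the smallest job length.

A schedule puts each job on one machine. At all times, the sizes of the active jobs on a type-$z$ machine must sum to at most $g_z$. If the machine runs the job set $X$, it costs $r_z|\sspan(X)|$, where $\sspan(X)=\bigcup_{J\in X}I(J)$ and $|\cdot|$ denotes length. The minimum total cost is $\OPT$.

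A {\em configuration} is a pair $(z,X)$ such that one type-$z$ machine can run $X$. The {\em configuration LP} gives nonnegative weights to configurations so that every job receives total weight at least 1, and it minimizes the weighted cost. Its value is $\LP\le\OPT$.

In the online setting, jobs are released one at a time at their start times and must be placed at once. A {\em clairvoyant} algorithm learns $\len(J)$ on release. A {\em non-clairvoyant} algorithm learns it only when $J$ ends. A randomized algorithm is $\alpha$-competitive if its expected cost is at most $\alpha\cdot\OPT$ on every fixed input.

Throughout, $d$ is a constant, and $\log x$ inside asymptotic notation means $\log_2(x+2)$. For upper bounds we round all rates up to powers of 2, which loses a factor of at most 2. The {\em relative size} and the {\em share} of job $J$ on type $z$ are
\[
p_z(J)=\max_{1\le k\le d}\frac{s_k(J)}{g_{z,k}},\qquad
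c_z(J)=\begin{cases} r_z\,p_z(J)&\text{if $J$ fits $z$,}\\ \infty&\text{otherwise.}\end{cases}
\]
Jobs whose relative sizes sum to at most 1 fit together on a machine. Conversely, jobs that fit together have relative sizes summing to at most $d$. Hence every configuration $(z,X)$ satisfies
\begin{equation}\label{eq:volume}
\sum_{J\in X}c_z(J)\len(J)\le d\cdot r_z|\sspan(X)|.
\end{equation}
Proofs that do not appear in the main text are in the appendices.

\section{Preliminaries}

\subsection{One-shot job scheduling}

For a job set $X$, let $\OPT_1(X)$ be the least total rate of machines that hold all of $X$ at the same time. Let $\mathcal J(t)$ be the set of jobs active at time $t$. Then $\OPT\ge\int\OPT_1(\mathcal J(t))\dt$. For one resource this bound is tight up to a constant \cite{liutang}. For two resources it is not.

\begin{proposition}\label{pro:oneshot}
For every $m=2^k$ there is a $2$-BSHM instance with $\int\OPT_1(\mathcal J(t))\dt=1$ and $\OPT\ge k/2$.
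\end{proposition}

\subsection{Cores of jobs}\label{sec:cores}

We replace each active interval by a dyadic interval inside it. The position is chosen so that nested intervals are released from the outside in.

\begin{definition}
Let $\lambda$ be the power of 2 with $3\lambda\le\len(J)<6\lambda$. Let $a$ be the multiple of $\lambda$ in $[I(J)^-+\lambda,\,I(J)^-+2\lambda)$. The {\em core} of $J$ is $v(J)=[a,a+\lambda)$.
\end{definition}

\begin{proposition}\label{pro:core}
Any two cores are nested or disjoint, and $v(J)\subseteq I(J)$. Moreover:

(1) if $v(J)\subseteq[b,b+\nu)$, then $I(J)\subseteq(b-2\nu,b+5\nu)$;

(2) $|\sspan(X)|\le7\,|\bigcup_{J\in X}v(J)|$ for every job set $X$;

(3) if $v(J')\subsetneq v(J)$, then $J$ starts strictly before $J'$.
\end{proposition}

Let $\mathcal C(t)$ be the sequence of jobs whose cores contain $t$, in order of release. (Offline, ties are broken in a fixed way.) By (3), the jobs preceding $J$ in $\mathcal C(t)$ are the same for all $t\in v(J)$. We can therefore run an online rule {\em along the cores}: on job $J$, the rule resumes from its state after the predecessor of $J$, using fresh coins. Each job is treated once, at its release. For every $t$, the decisions on $\mathcal C(t)$ are distributed as in a single run of the rule on $\mathcal C(t)$.

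Suppose that the rule assigns jobs to types. Let $K_z$ be the set of jobs assigned to $z$, and let $U(t)$ be the sum of the rates of the distinct types used on $\mathcal C(t)$. By (2),
\begin{equation}\label{eq:span}
\sum_z r_z|\sspan(K_z)|\le7\int U(t)\dt.
\end{equation}

\subsection{Online rounding of fractional types}

For $\theta\ge0$, let $E(J,\theta)=\{z:c_z(J)\le\theta\}$. We write $r\cdot x=\sum_zr_zx_z$.

\begin{definition}
A {\em stream} is a sequence $(J_j,\theta_j,x^j)$, $j=1,\dots,n$, of jobs, thresholds $\theta_j>0$ and vectors $0\le x^1\le\dots\le x^n$ in $\mathbb R^m$, such that $\sum_{z\in E(J_j,\theta_j)}x^j_z\ge1$ for every $j$.
\end{definition}

Put $\varphi=1$ if $d\le2$, and $\varphi=m^d$ if $d\ge3$. If $d=3$, we may instead let $\varphi$ be any known bound on the number of distinct vectors $x^j$. Let $h=1+\lceil200\ln\varphi\rceil$. In particular, $h=1$ for two resources.

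\begin{theorem}\label{thm:round}
There is a randomized online rule that assigns each job $J_j$ of a fixed stream to a type in $E(J_j,\theta_j)$, such that the expected sum of the rates of the distinct types used is at most $\sum_j\theta_j+O(h)\,r\cdot x^n$.
\end{theorem}

The rule is as follows. If $E(J_j,\theta_j)$ contains a type of rate at most $\theta_j$, assign $J_j$ to such a type. These steps account for the term $\sum_j\theta_j$, and from now on $j$ ranges over the other steps. For them,
\begin{equation}\label{eq:orthant}
E(J_j,\theta_j)=\{z:\ r_z>\theta_j\ \text{ and }\ g_z/r_z\ge s(J_j)/\theta_j\},
\end{equation}
because $r_z>\theta_j$ and $r_zp_z(J_j)\le\theta_j$ together imply that $J_j$ fits $z$.

Let $b\ge1$ be the least integer with $2^b\ge m$. As $x$ grows, create {\em tokens} so that there are always $\lfloor h2^{b+1}x_z\rfloor$ tokens of type $z$. A token has the rate of its type, and $r(R)$ denotes the total rate of a set $R$ of tokens. Let $Q_j$ be the set of tokens that exist at step $j$ and have a type in $E(J_j,\theta_j)$. Then $|Q_j|\ge h2^{b+1}-m\ge h2^b$.

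Let $R_b$ be the set of all tokens. For $i=b,\dots,2$, let $R_{i-1}$ keep each token of $R_i$ independently with probability $1/2$. The coins of a token are tossed when it is created. Define
\[
k_i=h\,2^i\cdot\frac{i}{i+1}.
\]
At step $j$, take the least $i\ge1$ with $|Q_j\cap R_i|\ge k_i$. It exists because $i=b$ qualifies. Assign $J_j$ to the cheapest type occurring in $Q_j\cap R_i$, with ties broken by index.

The analysis uses the following count, which is of the kind introduced by Clarkson and Shor \cite{clarkson}.

\begin{lemma}\label{lem:count}
Let $P_1,\dots,P_N$ be points in the plane, and let $\ell\ge1$. At most $5\ell N$ distinct sets of size $\ell$ have the form $\{i\le\tau:P_i\ge q\}$ with $\tau\le N$ and $q\in\mathbb R^2$.
\end{lemma}

For a set $R$ of tokens, call each nonempty set of the form $Q_j\cap R$ a {\em cell} of $R$. The {\em price} of a cell is the least rate of its tokens.

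\begin{lemma}\label{lem:price}
The distinct cells of $R$ with exactly $\ell$ tokens have total price at most $10\varphi\ell\,r(R)$.
\end{lemma}

\begin{proof}
Fix a power $\rho$ of 2. Let $R^\rho$ be the set of tokens of $R$ with rate at least $\rho$, and represent a token of type $z$ by the point $g_z/r_z$. Suppose that the cell $Q_j\cap R$ has price $\rho$. Then $\rho>\theta_j$. By \eqref{eq:orthant}, the cell consists exactly of the tokens of $R^\rho$ that exist at step $j$ and dominate $s(J_j)/\theta_j$. The condition on rates has disappeared.

We claim that there are at most $5\varphi\ell|R^\rho|$ such cells of size $\ell$. For $d\le2$, apply Lemma \ref{lem:count} to $R^\rho$ in order of creation. For $d=3$ with at most $\varphi$ distinct vectors, apply it once for each vector, to the existing tokens of $R^\rho$ in decreasing order of their third coordinate. For $\varphi=m^d$, note that dominance cuts out at most $m^d$ nonempty sets of types. Each of them gives at most one cell of size $\ell$, namely its first $\ell$ tokens in $R^\rho$.

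The lemma follows because $\sum_\rho\rho|R^\rho|\le2r(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:round}]
For $i\ge2$, say that a cell $C$ of $R_i$ {\em fails} if $|C|\ge k_i$ and $|C\cap R_{i-1}|<k_{i-1}$. Let $F_i$ be the total price of the distinct failing cells of $R_i$. Each step uses either the type of a token in $R_1$ or the cheapest type of a failing cell. So the types used have total rate at most
\begin{equation}\label{eq:repair}
r(R_1)+\sum_{i=2}^bF_i.
\end{equation}
Condition on $R_i$. This fixes its cells. We have $k_{i-1}=(1-i^{-2})k_i/2$, so by Hoeffding's inequality a cell of size $\ell\ge k_i$ fails with probability at most $e^{-\ell/(2i^4)}$. Since $\ell\ge h2^{i-1}$ and $2^i\ge i^4/25$ for all integers $i\ge1$, we have $\ell/(4i^4)\ge h/200\ge\ln\varphi$. Lemma \ref{lem:price} now gives
\begin{equation}\label{eq:fail}
\E[F_i\mid R_i]\le\varepsilon_i\,r(R_i),\qquad\text{where }\ \varepsilon_i=\sum_{\ell\ge2^{i-1}}10\ell\,e^{-\ell/(4i^4)}.
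\end{equation}
Finally, $\E\,r(R_i)\le h2^{i+1}\,r\cdot x^n$, and the series $\sum_i2^i\varepsilon_i$ converges to an absolute constant. Hence \eqref{eq:repair} has expectation $O(h)\,r\cdot x^n$.
\end{proof}

\section{The Offline Setting}

\subsection{The offline algorithm: $ALG_{offline}$}

Let $\mathcal V$ be the set of cores. In the following linear program, $x_{u,z}$ opens type $z$ on the core $u$, and $y_{J,z}$ assigns $J$ to a type $z$ that it fits.
\begin{equation}\label{eq:lp}
\begin{aligned}
\min\quad&\sum_{u\in\mathcal V}\sum_z|u|\,r_z\,x_{u,z}+\sum_J\sum_z|v(J)|\,c_z(J)\,y_{J,z}\\
\text{s.t.}\quad&\sum_zy_{J,z}=1,\qquad y_{J,z}\le\sum_{u\supseteq v(J)}x_{u,z},\qquad x,y\ge0.
\end{aligned}
\end{equation}

To pack the jobs of one type we use the dual coloring algorithm of Ren and Tang \cite{dualcoloring}. It takes jobs with scalar sizes in $(0,1]$ and machines of capacity 1. In polynomial time, it returns a schedule with at most $4\lceil S(t)\rceil$ busy machines at each time $t$, where $S(t)$ is the total size of the active jobs.

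The algorithm $ALG_{offline}$ has four steps.
\begin{enumerate}
\item Solve \eqref{eq:lp}.
\item For each job $J$, set $\theta_J=2\sum_zc_z(J)y_{J,z}$ and $x^J_z=2\sum_{u\supseteq v(J)}x_{u,z}$.
\item Run the rule of Theorem \ref{thm:round} along the cores on the triples $(J,\theta_J,x^J)$. Let $K_z$ be the set of jobs assigned to $z$.
\item Pack each $K_z$ onto type-$z$ machines by dual coloring, using the sizes $p_z(J)$.
\end{enumerate}

\subsection{$ALG_{offline}$ achieves $O(1)$ approximation for two resources}

\begin{theorem}\label{thm:offline}
A deterministic polynomial-time algorithm finds a schedule of cost $O(1)\cdot\LP$ if $d\le2$, of cost $O(\log\log\mu)\cdot\LP$ if $d=3$, and of cost $O(\log m)\cdot\LP$ for every fixed $d$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the value of \eqref{eq:lp}.

Step 1: $\Lambda\le(d+1)\LP$. Subsets of configurations are configurations, so some optimal solution of the configuration LP gives each job weight exactly 1. For each configuration $(z,X)$, add its weight to $y_{J,z}$ for all $J\in X$, and to $x_{u,z}$ for all maximal cores $u$ of jobs in $X$. The result is feasible for \eqref{eq:lp}. The maximal cores are disjoint and lie in $\sspan(X)$, so the first sum is at most $\LP$. The second sum is at most $d\cdot\LP$ by \eqref{eq:volume}.

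Step 2: each $\mathcal C(t)$ is a stream. Cores shrink along $\mathcal C(t)$, so the vectors $x^J$ are nondecreasing. By Markov's inequality, the types in $E(J,\theta_J)$ carry at least half of the weight $y_{J,\cdot}$. Hence their coordinates in $x^J$ sum to at least 1. There are at most $\log_2\mu+2$ core lengths, and this bounds the number of distinct vectors in a stream. We can therefore take $h=1$, $h=O(\log\log\mu)$ and $h=O(\log m)$ in the three cases.

Step 3: the cost. The last vector of $\mathcal C(t)$ is $2\sum_{u\ni t}x_{u,\cdot}$. Integrating Theorem \ref{thm:round} over $t$ gives
\[
\E\int U(t)\dt\le\sum_J|v(J)|\theta_J+O(h)\sum_{u,z}|u|r_zx_{u,z}=O(h)\Lambda.
\]
A job in $K_z$ has $c_z(J)\le\theta_J$. By dual coloring and \eqref{eq:span}, the schedule costs at most
\[
4\sum_zr_z|\sspan(K_z)|+4\sum_J\len(J)\theta_J\le28\int U(t)\dt+24\sum_J|v(J)|\theta_J.
\]
This is $O(h)\Lambda$ in expectation. An optimal solution has $x_{u,z}\le1$, so the number of tokens is polynomial. Appendix \ref{app:derand} removes the randomness.
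\end{proof}

\subsection{The limit at three resources}

For $d\ge4$, the configuration LP has an unbounded gap even if all jobs have the same interval. This follows from the lower bound of Pach and Tardos \cite{pach} for covering by rectangles. For $d=3$ and equal intervals, Theorem \ref{thm:offline} bounds the gap by a constant. The next theorem shows that with varying intervals, three resources are already too many.

\begin{theorem}\label{thm:gap}
For every integer $k\ge1$ there is a $3$-BSHM instance with $\OPT\ge\frac{k}{80}\LP>0$. Hence the configuration LP of $d$-BSHM has a bounded integrality gap if and only if $d\le2$.
\end{theorem}

\begin{proof}[Sketch of proof]
We read the time axis as the probability space of a random process that releases jobs. A schedule then becomes an online strategy that pays once for each type it uses. Two resources arrange the types in a forest, and random marks tell the fractional solution which types to open. An integral strategy could escape by choosing a type after later marks are known, or by buying a large type far in advance. The third resource makes the first escape useless. A gadget in which large types are rarely worth their price takes care of the second. The full proof is in Appendix \ref{app:gap}.
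\end{proof}

\section{The Online Setting}

\subsection{A fractional rule}

Both online algorithms produce streams by a multiplicative update in the style of Alon {\em et al.} \cite{alon}. The rule has a {\em speed} $w\ge1$ and keeps a vector $x$, which starts at some $\pi\in[0,1]^m$. When job $J$ arrives, let $\theta$ grow continuously from 0, and let
\[
\frac{\mathrm dx_z}{\mathrm d\theta}=\frac{w}{r_z}\Big(x_z+\frac1m\Big)\qquad\text{for all }z\in E(J,\theta).
\]
Stop at the first $\theta$ with $\sum_{z\in E(J,\theta)}x_z\ge1$, and call it $\theta_J$. The jobs, their thresholds and the successive vectors form a stream. The rule is deterministic, so Theorem \ref{thm:round} applies to this stream.

\begin{lemma}\label{lem:frac}
The vector $x$ stays in $[0,1]^m$. If job $J$ changes it from $x$ to $x'$, then:

(1) $r\cdot x'-r\cdot x\le2w\theta_J$;

(2) $w\theta_J\le wc_z(J)+r_z\ln\dfrac{x'_z+1/m}{x_z+1/m}$ for every type $z$ that $J$ fits.
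\end{lemma}

\begin{proof}
Before the rule stops, the growing coordinates sum to less than 1. So none of them exceeds 1, and $r\cdot x$ grows at rate at most $2w$. For $c_z(J)\le\theta<\theta_J$, the quantity $r_z\ln(x_z+1/m)$ grows at rate $w$.
\end{proof}

\subsection{The non-clairvoyant algorithm $ALG_{blind}$}

The algorithm works in {\em phases}. A phase closes at the first time $\tau$ at which one of its jobs ends. Jobs released from $\tau$ on belong to later phases. Each phase restarts the fractional rule with $\pi=0$ and $w=1$, and it assigns types by a fresh run of Theorem \ref{thm:round}. The jobs of each type are packed by First Fit, using the sizes $p_z(J)$, onto machines reserved for this phase.

\begin{theorem}\label{thm:blind}
$ALG_{blind}$ is $O(\mu\log m)$-competitive for $d\le2$, and $O(\mu\log^2m)$-competitive for every fixed $d$.
\end{theorem}

\begin{proof}
Scale time so that job lengths lie in $[1,\mu]$. Consider a phase with job set $X$ that closes at $\tau$. Apply Lemma \ref{lem:frac}(2) to each job and its type in a solution attaining $\OPT_1(X)$. The shares sum to at most $d\cdot\OPT_1(X)$, and the logarithms of each type telescope to at most $\ln(m+1)$. Thus
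\[
\sum_{J\in X}\theta_J\le(d+\ln(m+1))\,\OPT_1(X).
\]
First Fit opens at most $1+2P$ machines for jobs of total relative size $P$. By Lemma \ref{lem:frac}(1) and Theorem \ref{thm:round}, the machines of the phase have expected total rate $O(h)\sum_{J\in X}\theta_J$. They are busy only within $[\tau-\mu,\tau+\mu)$. So the phase costs $O(h\mu\log m)\,\OPT_1(X)$ in expectation.

Every job of $X$ has $I(J)^-<\tau\le I(J)^+$. It is therefore active throughout $[\tau-\frac12,\tau)$ or throughout $[\tau,\tau+\frac12)$. Splitting $X$ accordingly shows that $\OPT_1(X)$ is at most twice the cost that an optimal schedule incurs during $[\tau-\frac12,\tau+\frac12)$. Successive closing times differ by at least 1, so these windows are disjoint. Hence $\sum_X\OPT_1(X)\le2\,\OPT$.
\end{proof}

\subsection{The clairvoyant algorithm $ALG_{clair}$}

Choosing types and packing them by separate online algorithms would multiply the factors $\log m$ and $\sqrt{\log\mu}$. To make them add, we let the fractional rule remember which types were useful in the recent past. The memory decays geometrically, as in algorithms for tracking experts \cite{herbster}.

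The {\em scale} of $J$ is the integer $\log_2(|v(J)|/|v(J_1)|)$, where $J_1$ is the first job. Divide the integers into the {\em bands} $\{\beta^2,\dots,(\beta+1)^2-1\}$ and $\{-(\beta+1)^2,\dots,-\beta^2-1\}$, for $\beta\ge0$. Only $O(\sqrt{\log\mu})$ bands receive jobs, and each of these has $O(\sqrt{\log\mu})$ scales. The algorithm treats each band separately and does not need to know $\mu$.

Fix a band. Let $w$ be its number of scales, and let $T$ be the core length corresponding to its highest scale. {\em Epoch} $e$ is the interval $[eT,(e+1)T)$, so every core of the band lies in one epoch. The jobs of the band are handled as follows.
\begin{enumerate}
\item Run the fractional rule along the cores with speed $w$. In epoch $e$ it starts from a vector $\pi^e$. For $t$ in epoch $e$, let $x^t$ be the vector after the band's jobs in $\mathcal C(t)$, so that $x^t=\pi^e$ if there are none. We set $\pi^e=0$ for all sufficiently early epochs, and
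\[
\pi^{e+3}=\frac1{2T}\int_{eT}^{(e+1)T}x^t\dt.
\]
\item Assign types by running the rule of Theorem \ref{thm:round} along the cores.
\item A {\em group} consists of the jobs with the same core and the same type $z$. Put a job on the band's single {\em shared} type-$z$ machine if the total relative size of its group so far, including this job, is at most $1/(7w)$. Otherwise, pack it by First Fit onto machines private to its group, ignoring departures.
\end{enumerate}
Step 3 adapts the hybrid algorithm of Azar and Vainstein \cite{azar}.

The vectors $\pi^e$ are available in time. Indeed, by Proposition \ref{pro:core}(1), jobs with cores in epoch $e+3$ start after $(e+1)T$, while jobs with cores in epoch $e$ or earlier start before that time. The same statement shows that at most 7 groups of each scale and type are active at any time. Hence the shared machines are never overloaded.

\begin{theorem}\label{thm:clair}
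$ALG_{clair}$ is $O(\sqrt{\log\mu}+\log m)$-competitive for $d\le2$. For every fixed $d$, its ratio is larger by a factor of at most $O(\log m)$.
\end{theorem}

\begin{proof}
For a band, let $\Psi=w\sum_J|v(J)|\theta_J$, where the sum is over its jobs.

Step 1: the band costs $O(h)\Psi$ in expectation. By Lemma \ref{lem:frac}(1) and the definition of $\pi^e$,
\[
\int r\cdot x^t\dt\le\frac12\int r\cdot x^t\dt+2\Psi.
\]
The integral is finite because $\pi^e$ decays geometrically after the last job. So it is at most $4\Psi$. By Theorem \ref{thm:round} and \eqref{eq:span}, the shared machines cost $O(h)\Psi$ in expectation. Now consider a group with total relative size $P$ and core length $\lambda$. It uses private machines only if $P>1/(7w)$, and then it uses at most $1+2P\le9wP$ of them. Each is busy for at most $7\lambda$. As $c_z(J)\le\theta_J$, all private machines together cost at most $63\Psi$.

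Step 2: comparison with an optimal schedule. Let $z^*(J)$ be the type of $J$ in an optimal schedule. A {\em session} is a pair $(z,A)$, where $A$ is a connected component of the span of the jobs with $z^*(J)=z$. Then $\sum_{(z,A)}r_z|A|\le\OPT$. Apply Lemma \ref{lem:frac}(2) with $z=z^*(J)$, integrate over $v(J)$, and sum over the jobs of the band. The logarithms are nonnegative and telescope along each $\mathcal C(t)$, so
\[
\Psi\le w\sum_J|v(J)|c_{z^*(J)}(J)+\sum_{(z,A)}r_zG(z,A),\qquad
G(z,A)=\int_A\ln\frac{x^t_z+1/m}{\pi_z^{\lfloor t/T\rfloor}+1/m}\dt.
\]
The second sum needs to include only the sessions that contain a job of the band. By \eqref{eq:volume}, the first terms of all bands add up to $O(\sqrt{\log\mu})\,\OPT$.

Step 3: the charge to one session. The integrand of $G$ lies in $[0,\ln(m+1)]$, so
\begin{equation}\label{eq:G1}
G(z,A)\le|A|\ln(m+1).
\end{equation}
For a second bound, let $f_e=\ln(\pi^e_z+1/m)$. By Jensen's inequality, the average of $\ln(x_z^t+1/m)$ over epoch $e$ is at most $\ln(2\pi_z^{e+3}+1/m)\le\ln2+f_{e+3}$. Extend the integral to the at most $|A|/T+2$ epochs that meet $A$. The differences $f_{e+3}-f_e$ telescope, and we get
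\begin{equation}\label{eq:G2}
G(z,A)\le(|A|+2T)\ln2+3T\ln(m+1).
\end{equation}
We use \eqref{eq:G2} for the bands with $T\le|A|$. Their values of $T$ are distinct powers of 2 and thus sum to at most $2|A|$. Any other band with a job in the session has one core length at most $|A|$ and its highest length above $|A|$. There is at most one such band, and we use \eqref{eq:G1} for it. Over all bands, the session is charged $O(\sqrt{\log\mu}+\log m)\,r_z|A|$. Summing over the sessions and applying Step 1 completes the proof.
\end{proof}

\subsection{Matching lower bounds}

\begin{theorem}\label{thm:lower}
Let $m\ge3$ and $\mu\ge1$. On $2$-BSHM instances with at most $m$ types and length ratio at most $\mu$, every randomized non-clairvoyant algorithm has competitive ratio $\Omega(\mu\log m)$, and every randomized clairvoyant algorithm has competitive ratio $\Omega(\sqrt{\log\mu}+\log m)$.
\end{theorem}

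The first bound combines the binary search adversary for hitting intervals \cite{even} with the few long jobs of \cite{litangcai}. The term $\sqrt{\log\mu}$ comes from an oblivious version of the adversary in \cite{azar}. By Theorems \ref{thm:blind}, \ref{thm:clair} and \ref{thm:lower}, both online algorithms are asymptotically optimal for two resources.

\appendix
\bigskip
{\noindent\LARGE\bf APPENDICES}

\section{Preliminaries}

\begin{proof}[Proof of Proposition \ref{pro:oneshot}]
Take one job for each dyadic subinterval $[\frac{a-1}m,\frac bm)$ of $[0,1)$ with $a<b$. It is active on that interval and has size $(m^a,m^{-b})$. There are $m-1$ jobs. Type $z$ has rate 1 and capacity $(m-1)(m^z,m^{-z})$. A job fits $z$ exactly when $a\le z\le b$, and all jobs that fit $z$ fit together. At time $t$, one machine of type $\lfloor mt\rfloor+1$ holds all active jobs.

Consider any schedule. Charge each job for the half of its interval that does not contain $[\frac{z-1}m,\frac zm)$, where $z$ is its type. For a job charged at time $t$, the interval of its type lies in the half not containing $t$. These halves are disjoint for different jobs active at $t$. So the jobs charged at $t$ have distinct types. The charges total $k/2$.
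\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:core}]
Cores are dyadic intervals, so they are nested or disjoint. For $v(J)=[a,a+\lambda)$ we have
\[
a-2\lambda<I(J)^-\le a-\lambda\qquad\text{and}\qquad a+\lambda<I(J)^+<a+5\lambda.
\]
This gives $v(J)\subseteq I(J)$ and (1). Applying (1) to the maximal cores of $X$ gives (2). If $v(J')=[a',a'+\lambda')\subsetneq v(J)$, then $a'\ge a$ and $\lambda'\le\lambda/2$. Hence $I(J')^->a'-2\lambda'\ge a-\lambda\ge I(J)^-$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Fix a witness $(\tau,q)$ for each set. Move the points slightly up and to the right, so that all coordinates are distinct and each set is cut out by the open quadrant of its witness.

Given a set, slide the left side of its quadrant to the left until it touches a point $\alpha$ among $P_1,\dots,P_\tau$. Then slide the bottom side down until it touches such a point $\beta$. If a side meets no point, it goes to infinity, and we write $\bot$ for the missing point. The set consists of the first $\ell$ points of the sequence in the resulting open quadrant. So $(\alpha,\beta)$ determines the set.

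Suppose that $\alpha=P_i$, and that $\beta$ is an earlier point or $\bot$. List the earlier points to the right of $\alpha$ from top to bottom, followed by $\bot$. Then $\beta$ is among the first $\ell+1$ entries, because all entries before it lie in the set. Likewise, if $\beta=P_i$ and $\alpha$ is earlier or $\bot$, there are at most $\ell+1$ choices for $\alpha$. Including $(\bot,\bot)$, there are at most $2(\ell+1)N+1\le5\ell N$ pairs.
\end{proof}

\section{The offline setting}

\subsection{Derandomization}\label{app:derand}

A token created at job $J$ belongs to the streams $\mathcal C(t)$ with $t\in v(J)$. Let $W_i$ and $\bar F_i$ be the integrals over $t$ of $r(R_i)$ and $F_i$. The streams change only at endpoints of cores, so these integrals are sums of polynomially many terms.

Replace the $\varepsilon_i$ by rational upper bounds with $\sum_i2^i\varepsilon_i=O(1)$. Put $A_1=1$ and $A_i=A_{i-1}/2+\varepsilon_i$. By \eqref{eq:fail}, for any fixed $R_i$,
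\[
\E[\bar F_i+A_{i-1}W_{i-1}]\le A_iW_i.
\]
After some coins are fixed, the left side can still be computed from binomial tail probabilities. The method of conditional expectations therefore finds $R_{i-1}$ with $\bar F_i+A_{i-1}W_{i-1}\le A_iW_i$. Doing this for $i=b,\dots,2$ gives $W_1+\sum_i\bar F_i\le A_bW_b$. Since $A_b=O(2^{-b})$ and $W_b=O(h2^b)\Lambda$, the integral of \eqref{eq:repair} is $O(h)\Lambda$. This is all that the proof of Theorem \ref{thm:offline} needs.

\subsection{Proof of Theorem \ref{thm:gap}}\label{app:gap}

The marks below are modeled on the construction of Pach and Tardos \cite{pach}. The gadget is inspired by Meyerson's lower bound for parking permits \cite{meyerson}.

\paragraph{Time as a probability space.}
Consider a finite random process that releases jobs. Represent each node of its decision tree by a subinterval of $[0,1)$ whose length is the probability of the node, with the children partitioning their parent. A job released at a node is active on that interval. Our capacities will ensure that all jobs fitting a type fit together on one machine.

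A schedule then gives a {\em strategy}, which assigns each job to a type knowing only the past of the process. The schedule costs at least the expected sum of the rates of the distinct types used. On the other hand, suppose that we place weights on types during the process, so that every job, when released, fits types of total weight at least 1. Then $\LP$ is at most the expected sum of weight times rate. Indeed, a weight placed on $z$ at a node can be given to the configuration of all jobs at or below that node that fit $z$.

\paragraph{A gadget.}
Fix an integer $\omega\ge2$. We define forests $\mathcal F_H$ with node costs $\kappa$. Their leaves are called {\em slots}, and a random {\em tour} of $\mathcal F_H$ visits $\omega^H$ distinct slots one after another. The forest $\mathcal F_0$ is one slot of cost $\omega$. The forest $\mathcal F_{H+1}$ has a root of cost $\omega^{H+1}$ with $\omega$ {\em inner} copies of $\mathcal F_H$ below it, and it has $\omega$ separate {\em outer} copies. Its tour has $\omega$ independent steps. Step $j$ tours the $j$-th inner copy with probability $1/\omega$, and otherwise tours the $j$-th outer copy. We regard a node as lying below itself.

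\begin{lemma}\label{lem:gadget}
For sufficiently large $H$, with $N=\omega^H$:

(1) at most $\kappa(Z)$ visited slots lie below any node $Z$;

(2) a cheapest set of nodes having all visited slots below them has expected cost at most $2N$;

(3) at any moment, given the past, the expected number of current and future visits to slots below $Z$ is at most $2\kappa(Z)/\omega$.
\end{lemma}

\begin{proof}
Claims (1) and (3) are clear for slots. Let $Z$ be a root of cost $\omega^{i+1}$. Each of its $\omega$ steps visits $\omega^i$ slots, which gives (1). The current step contributes at most $\omega^i$ visits, and all future steps contribute at most $\omega^i$ in expectation. This gives (3).

For (2), let $\gamma_H$ be the expected cost divided by $\omega^H$. Use the root if all steps are inner, and otherwise treat the toured copies separately. Then $\gamma_{H+1}\le\omega^{-\omega}+(1-\omega^{-\omega})\gamma_H$, so $\limsup_H\gamma_H\le1$.
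\end{proof}

\paragraph{The instance.}
Let $L=q=4k$ and $D=8Lq^L$. Number the non-root nodes of a complete $D$-ary tree of depth $L$ in preorder as $1,\dots,K$, and call them {\em levels}. Let $\dep(\ell)$ be the depth of level $\ell$, and let $\last(\ell)$ be the largest level in its subtree. A level $\sigma$ of depth $L$ is {\em terminal}. Its {\em chain} $\ell_1<\dots<\ell_L=\sigma$ consists of $\sigma$ and its non-root ancestors. These are exactly the levels with $\ell\le\sigma\le\last(\ell)$. Level $\ell$ uses the gadget of Lemma \ref{lem:gadget} with $\omega_\ell=(2D^L)^\ell$, whose tour visits $N_\ell$ slots.

Let $\mathcal S_0$ be a single {\em point}. The structure $\mathcal S_\ell$ consists of $q$ copies of the gadget forest of level $\ell$, with a copy of $\mathcal S_{\ell-1}$ hanging below each slot. A {\em run} of $\mathcal S_0$ visits its point. A run of $\mathcal S_\ell$ does the following, with fresh randomness.
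\begin{enumerate}
\item It tours the $q$ forests in turn. A visit to a slot consists of a run of the structure below that slot.
\item It {\em marks} one of the $q$ forests uniformly at random.
\item If $\ell$ is terminal, it releases a job $(\xi,\ell)$ for each point $\xi$ visited in this run that lies below marked forests at $k$ or more levels of the chain of $\ell$.
\end{enumerate}
A run of $\mathcal S_\ell$ visits $n_\ell=qN_\ell n_{\ell-1}$ points, where $n_0=1$. The process is one run of $\mathcal S_K$. Put $n=n_K$.

Every node $Z$ of every forest in $\mathcal S_K$ is a machine type. If $Z$ has level $\ell$, its rate is
\[
r_Z=\kappa(Z)\,n_{\ell-1}\,D^{-\dep(\ell)}.
\]
Number all points from left to right, so that those below $Z$ form an interval $[\alpha_Z,\beta_Z]$. Let $B-1$ be the number of jobs in the whole decision tree. Type $Z$ has capacity $(B-1)(B^{-\alpha_Z},B^{\beta_Z},B^{\last(\ell)})$, and job $(\xi,\sigma)$ has size $(B^{-\xi},B^\xi,B^\sigma)$. The job fits $Z$ exactly when $\xi$ is below $Z$ and $\sigma\le\last(\ell)$. All jobs that fit $Z$ fit together.

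\paragraph{The fractional cost.}
Whenever a forest is marked, place weight $1/k$ on each node of the set given by Lemma \ref{lem:gadget}(2). Every job then fits types of total weight at least 1. There are $n/n_\ell$ runs of level $\ell$, so this level has expected cost at most $2nD^{-\dep(\ell)}/(qk)$. Since $\sum_\ell D^{-\dep(\ell)}=L=q$, we obtain
\begin{equation}\label{eq:gaplp}
\LP\le2n/k.
\end{equation}

\paragraph{The integral cost.}
Take the strategy of an optimal schedule.

Step 1: removing early assignments. Call the assignment of $(\xi,\sigma)$ to a type $Z$ of level $\ell$ {\em early} if $\ell>\sigma$. Replace every early assignment by an assignment to the level-$\sigma$ slot above $\xi$. The result is again a strategy.

Consider the moment when $Z$ is first used early. All jobs assigned early to $Z$ are released during the current or future visits to level-$\ell$ slots below $Z$. One such visit contains $n_{\ell-1}/n_{\sigma-1}$ visited slots of each terminal level $\sigma<\ell$, and each has rate $\omega_\sigma n_{\sigma-1}D^{-L}$. There are at most $D^L$ terminal levels, so these rates sum to at most $\omega_{\ell-1}n_{\ell-1}$. By Lemma \ref{lem:gadget}(3), the replacements for $Z$ have conditional expected cost at most
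\[
\frac{2\kappa(Z)}{\omega_\ell}\,\omega_{\ell-1}n_{\ell-1}=\kappa(Z)\,n_{\ell-1}D^{-L}\le r_Z.
\]
The new strategy thus has expected cost at most $2\,\OPT$. It serves each job $(\xi,\sigma)$ at a level in the chain of $\sigma$.

A slot is {\em covered} once the new strategy has used a node at or above it in its own forest. Let $g_\ell$ be the expected fraction of the visited level-$\ell$ slots that are ever covered, and let $G=\sum_\ell D^{-\dep(\ell)}g_\ell$. There are $n/n_{\ell-1}$ visited slots of level $\ell$. So Lemma \ref{lem:gadget}(1) gives
\begin{equation}\label{eq:gapopt}
nG\le2\,\OPT.
\end{equation}

Step 2: a sample tree. A visited point is specified by giving, for each level $\ell$, the index $a_\ell\in\{1,\dots,q\}$ of a forest and a position $j_\ell\in\{1,\dots,N_\ell\}$ in its tour. Make the following uniform choices, independently of each other and of the process: a terminal level $\sigma$, with chain $\ell_1,\dots,\ell_L$; all positions $j_\ell$; and all indices $a_\ell$ for $\ell$ outside the chain.

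The remaining indices span a complete $q$-ary tree. A vertex of height $i\in\{1,\dots,L\}$ is a tuple $(a_{\ell_i},\dots,a_{\ell_L})$, and it specifies a visited slot of level $\ell_i$. The root has height $L+1$ and specifies no slot. Siblings of height $i$ lie in the $q$ forests of one run of level $\ell_i$, so exactly one of them is marked. The whole tree lies in one run of level $\sigma$.

A vertex of height $i<L$ is {\em blocked} if its slot is covered before the enclosing run of level $\ell_{i+1}$ draws its mark. A vertex of height $L$ is blocked if its slot is ever covered. A vertex is {\em late} if it is not blocked, but its slot is covered by the end of the enclosing run of level $\sigma$.

Given $\ell_i$, a uniform vertex of height $i$ is a uniform visited slot of level $\ell_i$, independent of the rest of the chain. Let $b_i$ be the probability that it is blocked. As $\ell_i$ is uniform among $D^i$ levels, $\sum_ib_i\le G$.

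Next, fix an outcome of the process and a visited slot of level $\ell_i$, where $i<L$. Each of the $D$ children $\ell'$ of $\ell_i$ defines a window of the process. It extends from the mark of the enclosing run of level $\ell'$ to the end of the enclosing run of level $\last(\ell')$. These windows are disjoint. The vertex can be late only if its slot first becomes covered in the window of $\ell_{i+1}$, which has probability at most $1/D$. Hence the probability that some vertex is late is at most $Lq^L/D=1/8$.

If no vertex is late, then every path from the root to height 1 with at least $k$ marked vertices contains a blocked vertex. This is because the point at its end gives a job of level $\sigma$, which is served in the chain.

Step 3: a potential. For a vertex $u$, let $Y(u)$ be the largest number of marked vertices on a path that goes from a child of $u$ down to height 1 and has no blocked vertex. Put $Y(u)=-\infty$ if there is no such path, and $Y(u)=0$ at height 1. Let $\psi(y)=1+\min\{y,k\}/k$ for $y\ge0$, and $\psi(-\infty)=0$. Let $\Phi_i=\E\,\psi(Y(u))$ for a uniform vertex $u$ of height $i$. Then $\Phi_1=1$ and $\Phi_{L+1}\le2$.

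With probability at least $1-G-1/8$, no vertex is late and a uniform path from the root to height 1 has no blocked vertex. In that case all its vertices have $0\le Y<k$, by the end of Step 2. Thus, for a uniform vertex $u$ of any given height,
\begin{equation}\label{eq:good}
\Pr[\,0\le Y(u)<k\,]\ge\tfrac78-G.
\end{equation}

Take a uniform vertex $\hat u$ of height $i+1$. Let $u^*$ be its marked child, and let $u$ be an independent uniform child. By the definition of blocking, the $Y$-values of all children are determined before this mark is drawn. Given these values, $u$ and $u^*$ are therefore independent and uniform. Let $\mathcal E$ be the event that $0\le Y(u^*)<k$ and $Y(u)\le Y(u^*)$. By symmetry and \eqref{eq:good},
\[
\Pr[\mathcal E]\ge\tfrac12\Pr[\,0\le Y(u)<k\text{ and }0\le Y(u^*)<k\,]\ge\tfrac38-G.
\]
If $u$ is not blocked, then $Y(\hat u)\ge Y(u)$. If $u^*$ is not blocked, then $Y(\hat u)\ge Y(u^*)+1$. Hence
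\[
\psi(Y(\hat u))\ge\psi(Y(u))-2\cdot\mathbf 1[u\text{ blocked}]+\tfrac1k\big(\mathbf 1[\mathcal E]-\mathbf 1[u^*\text{ blocked}]\big).
\]
The probability that $u^*$ is blocked is at most $qb_i=4kb_i$. Taking expectations,
\[
\Phi_{i+1}-\Phi_i\ge\tfrac1k\big(\tfrac38-G\big)-6b_i.
\]
Summing over $i=1,\dots,4k$ gives $1\ge\frac32-10G$, so $G\ge1/20$. By \eqref{eq:gaplp} and \eqref{eq:gapopt}, $\OPT\ge n/40\ge\frac k{80}\LP$.

Repeating a coordinate extends the instance to every $d\ge3$. For $d\le2$ the gap is bounded by Theorem \ref{thm:offline}. \qed

\section{The online setting}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Yao's principle, it suffices to give input distributions on which every deterministic algorithm has expected cost large compared with $\E\,\OPT$.

Case 1: non-clairvoyant algorithms. Let $k=\lfloor\log_2(m-1)\rfloor$, $\Gamma=k\mu$, $B=\lceil4k\Gamma\rceil$ and $N=\lceil4\Gamma^2\rceil B^{2^k}$. The {\em large} types $z=1,\dots,2^k$ have rate 1 and capacity $k(B^z,B^{-z})$. One {\em small} type has rate $1/\Gamma$ and capacity $(B^{2^k},1)/N$.

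Let $Z_1=\{1,\dots,2^k\}$, and let $Z_{i+1}$ be the left or right half of $Z_i=\{a_i,\dots,b_i\}$, chosen at random. At time 0, release batches $i=1,\dots,k$ in order. Batch $i$ has $N$ jobs of size $(B^{a_i},B^{-b_i})/N$. One uniformly random job in each batch is {\em long} and has length $\mu$. The others have length 1. One machine of the type in $Z_{k+1}$ holds all jobs that are not long, and each long job fits on a small machine. Thus $\OPT\le2$.

If the machines used by the algorithm have total rate above $\Gamma$ with probability at least $1/2$, its expected cost is at least $\Gamma/2$. Suppose otherwise. A large machine of a type outside $Z_i$ holds at most $kN/B$ jobs of batch $i$, and a small machine holds at most $B^{2^k}$. When the total rate is at most $\Gamma$, such machines hold at most
\[
\Gamma kN/B+\Gamma^2B^{2^k}\le N/2
\]
jobs of batch $i$. The placement does not depend on which jobs are long. So with probability at least $1/4$, the long job of batch $i$ is on a type $z_i\in Z_i$. Given $Z_i$, the half $Z_{i+1}$ is independent of that job's placement. Hence $z_i\in Z_i\setminus Z_{i+1}$ with probability at least $1/8$. The sets $Z_i\setminus Z_{i+1}$ are disjoint, and each such event keeps a large machine busy for time $\mu$. The expected cost is at least $k\mu/8$, so the ratio is at least $k\mu/16$.

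Case 2: clairvoyant algorithms. Case 1 with all lengths equal to 1 gives $\Omega(\log m)$. For the other term, take an integer $X\ge2$ and let $T=2^{X^2}$. There is one type, of rate 1, and a machine holds exactly $X$ jobs. At each time $t=0,\dots,T-1$, release jobs of lengths $2,4,\dots,2^{n_t}$ in this order. The numbers $n_t\in\{0,\dots,X^2\}$ are independent, with $\Pr[n_t\ge i]=2^{-i}/X$ for $1\le i\le X^2$.

The span is at most $2T$. The expected sum of relative size times length is $T$. So dual coloring gives $\E\,\OPT\le12T$.

Let $o_t$ be the number of machines that run, at time $t$, a job released before $t$. Let $\Delta_t$ be the increase in total busy time caused by the jobs released at $t$. The algorithm's cost equals $\sum_t\Delta_t$ and is at least $\sum_to_t$.

Suppose that $o_t\le X/2$. If all $X^2$ jobs were released at $t$, at least $X^2/2$ of them would go to machines not counted in $o_t$. If the job of length $2^i$ is one of these, it adds at least $2^{i-1}$ to the busy time, since the earlier jobs on its machine end by $t+2^{i-1}$. Its placement does not depend on whether longer jobs follow, so it contributes at least $1/(2X)$ in expectation.

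In all cases, then, $o_t+\E[\Delta_t\mid\text{past}]\ge X/4$. The expected cost is at least $TX/8$, so the ratio is at least $X/96$. The length ratio is less than $2^{X^2}$, and taking $X=\lfloor\sqrt{\log_2\mu}\rfloor$ proves the bound for $\mu\ge16$. For smaller $\mu$ it is trivial.
\end{proof}

\end{document}
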